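\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\Fq}{\mathbb F_q}
\newcommand{\OO}{\mathcal O}\newcommand{\HH}{\mathcal H}\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}\newcommand{\pp}{\mathfrak p}\newcommand{\Lm}{\Lambda^*}
\newcommand{\Av}{\operatorname*{Av}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The Sharp Rate of Hecke Quantum Unique Ergodicity\\ for Every Planck Constant $1/N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Quantize a hyperbolic automorphism of the two dimensional torus with Planck constant $1/N$. The Wigner distributions of Hecke states are known to approach Haar measure at the rate $N^{-1/2}$ for prime $N$, and at the rate $N^{-1/4+\eps}$ for general $N$. We prove that the optimal rate over all $N$ is $N^{-1/3}\sqrt{\log\log N}$. This follows from two-sided bounds for individual $N$, valid on tori of every dimension. The main tool is a norm computation for $p$-adic oscillatory integral operators with a fold. To identify the local constants we also prove the Sato--Tate conjecture of Kurlberg and Rudnick, inert primes included.
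\end{abstract}

\section*{Introduction}

\subsection*{Quantized cat maps}
A matrix $A\in\mathrm{Sp}(2n,\Z)$ acts on the symplectic torus $\mathbf T$ of dimension $2n$. For $\hbar=1/N$, the Hannay--Berry model \cite{HB} turns a function $f$ on $\mathbf T$ into an operator $\pi(f)$, and turns $A$ into a unitary operator $\rho(A)$. Kurlberg and Rudnick \cite{KR1} found a commutative group of symmetries of $\rho(A)$, the \emph{Hecke group}. Its joint unit eigenvectors $v$ are the \emph{Hecke states}. We ask how fast the \emph{Wigner distribution} $\WW_v(f)=\langle v|\pi(f)v\rangle$ approaches $\int_{\mathbf T}f$.

\subsection*{The rate problem}
Let $n=1$ and let $A$ be hyperbolic. In \cite{KR1} the error is shown to be $O(N^{-1/4+\eps})$ for all $N$, and the exponent $1/2$ is predicted. For prime $N$ this prediction is the main theorem of Gurevich's thesis \cite{Gu}, joint with Hadani \cite{GH}; for split primes see also \cite{DGI}. The square-free case follows.

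The work closest to ours is Kelmer's \cite{Ke2}. He evaluated the matrix coefficients modulo odd unramified prime powers, for characters of multiplicity one. He found that the prediction fails: for $N=p^3$ some coefficients have size $N^{-1/3}$. In higher dimensions he proved the rate $N^{-d/4+\eps}$, where $d\le n$ depends on the observable \cite{Ke1}. To our knowledge, $1/4$ and $d/4$ have remained the best exponents valid for all $N$.

\subsection*{Analytic approach (folds)}
Formulas for the Weil representation are awkward at even and ramified primes, and Hecke eigenspaces need not be lines. We avoid both difficulties by computing the norm of the Hecke average of an observable, an operator already used in \cite{KR2,Gu}. Each local factor of this operator is a twisted convolution with a conic, which is an oscillatory integral operator with a \emph{fold}. Over the reals, folds are known to produce the exponent $1/3$ \cite{MT,PS}; see \cite{MS} for the Heisenberg group. We use the same decomposition by distance to the fold. Over a $p$-adic field the pieces turn out to be exactly orthogonal, so that we obtain the norm itself.

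\subsection*{Results}
\begin{enumerate}
\item \textbf{The rate for each $N$.} Let $N_*$ be the least positive integer whose cube is divisible by $N^2$. Theorem \ref{main} bounds the Hecke matrix coefficients of a character of $\mathbf T$ by $N_*^{-d/2}$ times explicit local factors. This holds for all $N$ and all Hecke states. A matching lower bound holds for all odd $N$, and for all $N$ if the character is a square.
\item \textbf{The uniform rate.} For $n=1$, hyperbolic $A$ and every $N\ge3$,
\[
\Big|\WW_v(f)-\int_{\mathbf T}f\Big|\le C_f\,N^{-1/3}\sqrt{\log\log N}.
\]
This order is attained, so even the bound $C_fN^{-1/3}$ is false. In higher dimensions the optimal rate is $N^{-d/3}(\log\log N)^\kappa$, with explicit $\kappa$ (Corollary \ref{uniform}).
\item \textbf{All eigenstates.} For $n=1$ and $N$ a power of a fixed prime, all eigenstates of $\rho(A)$ equidistribute at the optimal rate $N^{-1/3}$ (Corollary \ref{all}). The previous exponent, for split primes, was $1/4$ \cite{BS}.
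\item \textbf{Sato--Tate conjecture.} Theorem \ref{ST} proves the distribution conjecture of \cite{KR2} and its finite field form from \cite{Ke1}. The Sato--Tate law for split tori is due to Katz \cite{Ka3}. We deduce the general statement from his theorem and that of Forey, Fres\'an and Kowalski \cite{FFK}; we have not found this deduction in the literature.
\end{enumerate}

\subsection*{Structure of the paper}
Section \ref{model} sets up the model. Section \ref{global} states the main theorem and reduces it to two local propositions. Section \ref{local} derives these from the \emph{Fold Lemma}, except for the residue field case, which is treated in Section \ref{residue}. The Fold Lemma is proved in the Appendix. Throughout, $\Av$ denotes an average for the invariant probability measure.

\section{The Hannay--Berry Model}\label{model}

\subsection{Classical torus}
Let $\Lm\simeq\Z^{2n}$ be the character lattice of $\mathbf T$, with its unimodular symplectic form $\omega$. Fix $A\in\mathrm{Sp}(\Lm)$ with distinct eigenvalues. Then $\pm1$ are not eigenvalues. Put
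\[
F=\Q[A+A^{-1}],\qquad \iota=A-A^{-1},\qquad \Delta=\iota^2\in F^\times,\qquad K=\Q[A]=F\oplus F\iota .
\]
The algebra $F$ is a product of number fields, and $\Delta$ is integral. The $\omega$-adjoint on $K$ is the conjugation $z\mapsto\bar z$ sending $\iota$ to $-\iota$. Write $[a+b\iota,a'+b'\iota]=ab'-a'b$.

For $\xi\in\Lm$ define $Q(\xi)\in F$ by $\omega(\xi,b\iota\xi)=\Tr_{F/\Q}(bQ(\xi))$ for all $b\in F$. The map $Q$ is quadratic, with bounded denominators. Since $\omega(\xi,b\xi)=0$ for $b\in F$,
\begin{equation}\label{form}
\omega(z\xi,z'\xi)=\Tr_{F/\Q}\big(Q(\xi)[z,z']\big)\qquad(z,z'\in K).
\end{equation}
Let $F_\xi$ be the product of the factors of $F$ in which $Q(\xi)\neq0$, and let $d_\xi=\dim_\Q F_\xi$. Thus $2d_\xi$ is the rank of $\omega$ on $K\xi$. If the characteristic polynomial of $A$ is irreducible, then $d_\xi=n$ for all $\xi\ne0$.

\subsection{Quantization}
We use the twisted operators of \cite[\S1]{Ke1}. Put $\bar N=N$ for odd $N$ and $\bar N=2N$ for even $N$. The character $\psi_N(x)=\exp\big(2\pi i(1+N^2)x/2N\big)$ of $\Z$ has order $\bar N$. On a Hilbert space of dimension $N^n$ there are unitary operators $\pi(\xi)$, depending on $\xi$ modulo $\bar N$, with
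\[
\pi(\xi)\pi(\eta)=\psi_N(\omega(\xi,\eta))\,\pi(\xi+\eta).
\]
If $\xi\in N\Lm$ then $\pi(\xi)=1$, and otherwise $\Tr\pi(\xi)=0$. We extend $\pi$ to $\Lm\otimes\widehat\Z$ by periodicity, and put $\pi(f)=\sum\hat f(\xi)\pi(\xi)$. Other conventions change only the signs of the terms.

Each $B\in\mathrm{Sp}(\Lm/\bar N\Lm)$ has a unitary operator $\rho(B)$, unique up to a scalar, satisfying the \emph{Egorov identity} $\rho(B)\pi(\xi)\rho(B)^{-1}=\pi(B\xi)$.

\subsection{Hecke groups}
Fix an open subgroup $U$ of the centralizer of $A$ in $\mathrm{Sp}(\Lm\otimes\widehat\Z)$, and an integer $I$. A \emph{Hecke group} is a subgroup $T_N$ of the centralizer of $A$ in $\mathrm{Sp}(\Lm/\bar N\Lm)$ such that
\begin{itemize}
\item $T_N$ contains the image of $U$, with index at most $I$;
\item the operators $\rho(B)$, $B\in T_N$, commute.
\end{itemize}
This covers the groups of \cite{KR1,Ke1}.\footnote{They consist of the solutions of $t\bar t\equiv1$ in a fixed order, with a congruence condition at $2$. Replacing $t$ by $t(t\bar t)^{-1/2}$ lifts such a solution to an exact one, losing at most a bounded power of $2$ in the modulus. This bounds the index.} For large prime $N$, the group $T_N$ is the Hecke torus of \cite{Gu}. Our object of study is
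\[
\MM_N(\xi)=\max\{\,|\langle v|\pi(\xi)v\rangle| : v\text{ is a Hecke state}\,\}.
\]
All constants may depend on $A$, $U$ and $I$.

\section{Hecke Quantum Unique Ergodicity}\label{global}

\subsection{Formulation}
For a prime $\pp$ of $F$, let $q_\pp$ be its norm. Put $\eps_\pp=1,-1,0$ according as $\Delta$ is a non-zero square, a non-square or zero modulo $\pp$. Define
\[
N_*=\prod_{p^k\|N}p^{\lceil2k/3\rceil},\qquad
\Theta_\xi(N)=N_*^{-d_\xi/2}\prod_{\pp\mid N}\Big(1-\frac{\eps_\pp}{q_\pp}\Big)^{-1},
\]
where $\pp$ runs over primes of $F_\xi$. Let $r_\xi(N)$ be the number of primes of $F_\xi$ lying over a prime $p$ whose exponent in $N$ is not divisible by $3$.

\begin{theorem}[Sharp rate]\label{main}
Let $0\ne\xi\in\Lm$.
\begin{enumerate}
\item[(a)] There is a constant $C$, independent of $\xi$, such that for every $N$
\[\MM_N(\xi)\le C\|\xi\|^C\,2^{r_\xi(N)}\,\Theta_\xi(N).\]
\item[(b)] For each $0<\delta<1$ there is $c=c(\xi,\delta)>0$ such that
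\[\MM_N(\xi)\ge c\,(2-\delta)^{r_\xi(N)}\,\Theta_\xi(N)\]
for every odd $N$, and for every $N$ if $\xi\in2\Lm$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark.} A parity condition in (b) is necessary. Take $X=\left(\begin{smallmatrix}0&2\\1&0\end{smallmatrix}\right)$, $A=3+2X$, $\xi=(1,0)$, and let $N$ be a large power of $2$. The $2$-adic element $B=\exp(NX)$ lies in $U$, and $\pi(B\xi)=\pi(\xi+NX\xi)=-\pi(\xi)$. Hence $\MM_N(\xi)=0$.

\medskip
Let $a_p=\sum\eps_\pp$, summed over the primes of $F_\xi$ of norm $p$. For almost all $p$, this depends only on the Frobenius class of $p$ in the splitting field of $A$. Let $\kappa_\xi$ be the mean value of $a_p^+=\max(a_p,0)$ over primes. Completely split primes show that $\kappa_\xi>0$ when $d_\xi>0$. For $n=1$ and hyperbolic $A$ we have $\kappa_\xi=1/2$.

\begin{corollary}[Uniform rate]\label{uniform}
For all $N\ge3$ and $\xi\neq0$,
\[\MM_N(\xi)\le C\|\xi\|^C N^{-d_\xi/3}(\log\log N)^{\kappa_\xi}.\]
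For each $\xi$, the reverse inequality holds with some positive constant for infinitely many $N$.

In particular, suppose the characteristic polynomial of $A$ is irreducible, so that $\kappa_\xi=\kappa$ is independent of $\xi$. Then for every smooth $f$ and every Hecke state,
\[\Big|\WW_v(f)-\int_{\mathbf T} f\Big|\le C_fN^{-n/3}(\log\log N)^\kappa.\]
\end{corollary}

\begin{proof}
We may assume $d=d_\xi>0$. Consider the factor of $N^{d/3}2^{r_\xi(N)}\Theta_\xi(N)$ at $p^k\|N$. If $3\nmid k$, it is at most $4^dp^{-d/6}$, which is less than $1$ for large $p$. If $3\mid k$, it is $1+a_p/p+O(p^{-2})$. The primes $p>\log N$ dividing $N$ therefore contribute a bounded factor. By the theorems of Chebotarev and Mertens, $\prod_{p\le y}(1+a_p^+/p)\asymp(\log y)^{\kappa_\xi}$. Taking $y=\log N$ gives the upper bound, and summing the Fourier series gives the last assertion.

For the reverse inequality, let $N$ be the product of $p^3$ over the odd primes $p\le y$ with $a_p>0$. Then $r_\xi(N)=0$ and $\log N\asymp y$, and (b) applies.
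\end{proof}

\begin{corollary}[All eigenstates]\label{all}
Let $n=1$, let $A$ be hyperbolic, and let $N$ run over the products of powers of finitely many fixed primes. Every unit eigenvector $v$ of $\rho(A)$ satisfies $|\WW_v(f)-\int f|\le C_fN^{-1/3}$, and this order is attained.
\end{corollary}

\begin{proof}
The centralizer of $A$ in $\mathrm{SL}_2(\Z_p)$ has an open subgroup isomorphic to $\Z_p$, and $A$ has infinite order. By the Chinese remainder theorem, the closure of $\langle A\rangle$ is open in the product of these centralizers over the given primes. So $\langle A\rangle$ modulo $\bar N$ is a Hecke group for a suitable fixed $U$. Apply Theorem \ref{main}.
\end{proof}

\subsection{Local statements}
Fix a prime $\pp\mid p$ of $F$. Let $\OO\subset F_\pp$ be the ring of integers, $\varpi$ a uniformizer and $q=q_\pp$, and normalize $|\varpi|=1/q$. Put
\[R=\OO[\iota],\qquad T=\{t\in R:t\bar t=1\},\qquad T(\ell)=T\cap(1+\varpi^\ell R).\]
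Call $\ell$ \emph{admissible} if $\varpi^\ell\in4\varpi\OO$. In that case
\begin{equation}\label{param}
T(\ell)=\{\phi(s)+s\iota:s\in\varpi^\ell\OO\},\qquad \phi(s)=\sqrt{1+\Delta s^2}\in1+\tfrac12s^2\OO .
\end{equation}
As $\phi$ is $1$-Lipschitz, congruence classes of $t$ correspond to congruence classes of $s$. So Haar measure is a multiple of $ds$, and $[T(\ell):T(\ell+1)]=q$.

Let $\Psi$ be a character of $F_\pp$ that is trivial on $\OO$ but not on $\varpi^{-1}\OO$. Let $\psi(x)=\Psi(\lambda x)$, with $\lambda\ne0$. A \emph{$\psi$-representation} of an additive subgroup of $R$ is a locally constant family of unitary operators, on a non-zero finite dimensional space, such that
\[\sigma(z)\sigma(z')=\psi([z,z'])\,\sigma(z+z').\]

\begin{proposition}[Arbitrary primes]\label{bad}
If $\ell$ is admissible and $\sigma$ is a $\psi$-representation of $\varpi^\ell R$, then
\[\Big\|\Av_{t\in T(\ell)}\sigma(t-1)\Big\|\le5q\,|2|^{-3/2}\,\big|\lambda\Delta\varpi^{3\ell}/2\big|^{-1/3}.\]
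\end{proposition}

We say that a quantity $\gamma$ is \emph{of type $k$} if $\gamma=1$ when $3\mid k$, and $2-o(1)\le\gamma\le2$ when $3\nmid k$. Here $o(1)$ tends to $0$ as $p\to\infty$, uniformly in all other data.

\begin{proposition}[Regular primes]\label{good}
Suppose $p\ge5$, $\Delta\in\OO^\times$ and $|\lambda|=q^k$ with $k\ge1$. Let $\pi$ be a $\psi$-representation of $R$ that is trivial on $\varpi^kR$. Then
\[\Big\|\Av_{t\in T}\pi(t)\Big\|=\gamma\,\frac q{q-\eps_\pp}\,q^{-\lceil2k/3\rceil/2},\qquad\text{with $\gamma$ of type $k$.}\]
\end{proposition}

\subsection{Proof of Theorem \ref{main}}

\step1 \emph{Localization.} Choose a finite set $\Sigma$ of rational primes, containing $2$, $3$ and the divisors of the discriminant of $A$, such that $U$ contains $T_\pp$ for every $\pp$ not over $\Sigma$. For $p\notin\Sigma$, the algebra $\Z_p[A]=\prod_{\pp\mid p}R_\pp$ is \'etale, and $\Lm\otimes\Z_p$ is free of rank one over it. So $p$ is unramified in $F$, $\Delta$ is a unit at $p$, and the centralizer of $A$ in $\mathrm{Sp}(\Lm/p^k\Lm)$ is $\prod_{\pp\mid p}T_\pp/T_\pp(k)$.

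For $\pp$ over $\Sigma$, fix an admissible $\ell_\pp$ such that $\varpi^{\ell_\pp}R_\pp$ preserves $\Lm\otimes\Z_p$ and $U^0_\pp:=T_\pp(\ell_\pp)$ lies in $U$. For the other primes put $\ell_\pp=1$ and $U^0_\pp=T_\pp$. Then $U^0=\prod U^0_\pp$ has finite index in $U$.

For $p\mid N$, extend $\psi_N|_{\Z_p}$ to a character $\psi_p$ of $\Q_p$. For a prime $\pp\mid p$ of $F_\xi$, put $\psi_\pp(x)=\psi_p(\Tr(Q(\xi)x))=\Psi(\lambda_\pp x)$. If $\mathfrak d$ is the different, then
\begin{equation}\label{cond}
|\lambda_\pp|=|Q(\xi)\,\mathfrak d/\bar N|_\pp .
\end{equation}
Call a prime of $F_\xi$ \emph{regular} if it is not over $\Sigma$ and $Q(\xi)$ is a unit there. Suppose $\pp$ is regular and $p^k\|N$. By \eqref{form} and \eqref{cond}, $\pi_\pp(z)=\pi(z\xi)$, $z\in R_\pp$, satisfies the hypotheses of Proposition \ref{good}.

\step2 \emph{Upper bound.} Let $\pp$ run over the primes of $F_\xi$ dividing $N$. Put $U'_\pp=T_\pp$ if $\pp$ is regular, and $U'_\pp=T_\pp(\ell_\pp)$ otherwise. The formula
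\[\sigma_\pp(z)=\psi_\pp(-[1,z])\,\pi(z\xi)\]
defines a $\psi_\pp$-representation of $R_\pp$ in the first case, and of $\varpi^{\ell_\pp}R_\pp$ in the second.

For $B=(t_\pp)\in\prod U'_\pp$ we have $B\xi=\xi+\sum(t_\pp-1)\xi$. The terms of the sum are mutually orthogonal, so $\pi(B\xi)=\pi(\xi)\prod\sigma_\pp(t_\pp-1)$. By the Egorov identity, $\langle v|\pi(B\xi)v\rangle$ does not depend on $B$ when $v$ is a Hecke state. Averaging gives
\[\MM_N(\xi)\le\prod_\pp\Big\|\Av_{t\in U'_\pp}\sigma_\pp(t-1)\Big\|.\]

At a regular prime, $\sigma_\pp(t-1)=\pi_\pp(1)^{-1}\pi_\pp(t)$. Proposition \ref{good} then bounds the factor by the $\pp$-factor of $2^{r_\xi(N)}\Theta_\xi(N)$.

At any other prime, Proposition \ref{bad} and \eqref{cond} give the bound $Cq^2|N/Q(\xi)|_\pp^{1/3}$. The $\pp$-factor of $\Theta_\xi(N)$ is at least $\frac12|pN|_\pp^{1/3}$, so the loss is at most $Cq^3|Q(\xi)|_\pp^{-1/3}$. Choose an integer $m\geq1$, independent of $\xi$, such that $mQ(\xi)$ is integral and divisible by all primes over $\Sigma$. Every non-regular prime divides $mQ(\xi)$, so its loss is at most $|mQ(\xi)|_\pp^{-C'}$. The product of the losses is at most $|\mathrm N_{F_\xi/\Q}(mQ(\xi))|^{C'}\le C\|\xi\|^C$. This proves (a).

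\step3 \emph{Factorization.} We turn to (b). The operator $D=\Av_{B\in T_N}\pi(B\xi)$ preserves the Hecke eigenspaces, and $\langle v|Dv\rangle=\langle v|\pi(\xi)v\rangle$ on each of them. The norm of an operator is at most twice its numerical radius, so $\MM_N(\xi)\ge\frac12\|D\|$.

Enlarge $\Sigma$, depending on $\xi$ and $\delta$, so that all primes of $F_\xi$ not over $\Sigma$ are regular, and so that $\gamma\ge2-\delta$ at these primes whenever $3\nmid k$. Let $\mathcal P$ be the set of those that divide $N$.

Put $V=\Lm/N\Lm$ for odd $N$, and $V=2\Lm/N\Lm$ for even $N$. In both cases $\xi$ defines an element of $V$, and both $\pi$ and $\psi_N\circ\omega$ are well defined on $V$. The normalized trace $\tau$ vanishes on $\pi(x)$ for $0\ne x\in V$. By Step 1 there are compatible decompositions
\[V=V'\oplus\bigoplus_{\pp\in\mathcal P}V_\pp,\qquad T_N=T'\times\prod_{\pp\in\mathcal P}T_\pp/T_\pp(k),\]
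the first of them orthogonal. The operators $\pi(x)$, $x\in V$, are linearly independent. So the $C^*$-algebra that they span is the tensor product of the algebras of the summands. If $\xi'$ is the component of $\xi$ in $V'$, it follows that
\begin{equation}\label{tensor}
\|D\|=\|D'\|\prod_{\pp\in\mathcal P}\Big\|\Av_{t\in T_\pp}\pi_\pp(t)\Big\|,\qquad D'=\Av_{B\in T'}\pi(B\xi').
\end{equation}

\step4 \emph{The remaining primes.} Let $\mathcal B$ be the set of primes of $F_\xi$ over $\Sigma$ that divide $N$. For $\pp\in\mathcal B$, let $b_\pp\ge\ell_\pp$ be minimal with $|\lambda_\pp\varpi^{3b_\pp}/2|\le1$. Let $H\subset T'$ be the image of $\prod_{\mathcal B}T_\pp(b_\pp)\times\prod_{\pp\notin\mathcal B\cup\mathcal P}U^0_\pp$. By \eqref{cond},
\[[T':H]\le I\,[U:U^0]\prod_{\mathcal B}q_\pp^{b_\pp}\le C(\xi,\delta)\prod_{\mathcal B}|N|_\pp^{-1/3}.\]

By \eqref{param}, $[t-1,t'-1]\in\frac12\varpi^{3b}\OO$ for $t,t'\in T(b)$. Together with \eqref{form}, this shows that $\psi_N\circ\omega$ is trivial on the group $L$ generated by the vectors $B\xi'-\xi'$, $B\in H$.

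Put $\sigma(x)=\pi(\xi')^{-1}\pi(\xi'+x)$. On $L$ this is an ordinary representation, so $P=\Av_{x\in L}\sigma(x)$ is an orthogonal projector, with $\tau(P)=1/|L|$. Moreover $\tau(\sigma(x)P)$ equals $\tau(P)$ for $x\in L$ and vanishes for $x\in V\setminus L$. Therefore
\[\|D'\|\ge\frac{\tau(\pi(\xi')^{-1}D'P)}{\tau(P)}=\frac{\#\{B\in T':B\xi'-\xi'\in L\}}{|T'|}\ge\frac1{[T':H]}.\]
The factor of $(2-\delta)^{r_\xi(N)}\Theta_\xi(N)$ at $\pp\in\mathcal B$ is at most $4|N|_\pp^{1/3}$, and $|\mathcal B|$ is bounded. Now (b) follows from \eqref{tensor} and Proposition \ref{good}. \qed

\section{The Local Operators}\label{local}

\subsection{The Fold Lemma}
Give $\OO$ measure one. Let $g(s)=s^2+\sum_{i\ge3}g_is^i$, where $g_i\in4\varpi^2\OO$ and $g_i\to0$. For $\mu\in F_\pp^\times$ and $c\in F_\pp$, let $E_{\mu,c}$ be the operator on $L^2(\OO)$ with kernel
\[\Psi\big(\mu\,(x+y+c)\,g(y-x)\big).\]
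The mixed second derivative of the phase vanishes to first order along $x+y+c=0$. This line is the fold.

\begin{lemma}[Fold Lemma]\label{fold}\leavevmode
\begin{enumerate}
\item In all cases, $\|E_{\mu,c}\|\le5q|2|^{-3/2}|\mu|^{-1/3}$.
\item If $p$ is odd and $|c|>1$, then $\|E_{\mu,c}\|\le|\mu c|^{-1/2}$.
\item If $p\ge5$, $c\in\OO$ and $|\mu|=q^k$ with $k\ge0$, then $\|E_{\mu,c}\|=\gamma q^{-\lceil2k/3\rceil/2}$, with $\gamma$ of type $k$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{bad}}
Let $\sigma$ act on $\HH$. Embed $\HH$ isometrically in $L^2(\varpi^\ell\OO,\HH)$ by sending $v$ to the function $x\mapsto\sigma(x\iota)v$. For $a,b\in\varpi^\ell\OO$,
\[\sigma(x\iota)\,\sigma(a+b\iota)=\psi(-a(2x+b))\,\sigma(a)\,\sigma((x+b)\iota).\]
The operators $\sigma(a)$ form an ordinary representation of $\varpi^\ell\OO$. Write its eigencharacters as $a\mapsto\psi(-ac)$, with $c\in F_\pp$. Diagonalizing, we embed $\sigma$ in a direct sum of the \emph{Schr\"odinger models}
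\[\sigma_c(a+b\iota)f(x)=\psi(-a(2x+b+c))\,f(x+b),\qquad f\in L^2(\varpi^\ell\OO).\]
By \eqref{param}, the average of $\sigma_c(t-1)$ over $T(\ell)$ has kernel $\psi\big(-(x+y+c)(\phi(y-x)-1)\big)$.

Now write $\phi(\varpi^\ell s)-1=\frac12\Delta\varpi^{2\ell}g(s)$. By the binomial series, $g$ is even and the coefficient of $s^{2i}$ is an integer multiple of $(\Delta\varpi^{2\ell}/4)^{i-1}$. So $g$ has the form required above. Rescaling $x$ and $y$ gives
\begin{equation}\label{schr}
\Big\|\Av_{t\in T(\ell)}\sigma(t-1)\Big\|\le\max_c\|E_{\mu,\,c/\varpi^\ell}\|,\qquad\mu=-\lambda\Delta\varpi^{3\ell}/2,
\end{equation}
where $c$ runs over the eigencharacters. Apply part 1 of the Fold Lemma. \qed

\subsection{Proof of Proposition \ref{good} for $k\ge2$}
Put $\eps=\eps_\pp$ and $D=\Av_{t\in T}\pi(t)$. The group $\bar T=T/T(1)$ is cyclic of order $q-\eps$. We have $(q-\eps)D=\sum_{t\in\bar T}D_t$, where $D_t$ is the average of $\pi$ over the coset $t$.

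\step1 \emph{Blocks.} On $\varpi^{k-1}R$, $\pi$ is an ordinary representation. For $\zeta\in R/\varpi R$, let $\HH_\zeta$ be the subspace on which $\pi(z)=\psi([z,\zeta])$ for all $z\in\varpi^{k-1}R$. The commutation relation gives $\pi(y)\HH_\zeta=\HH_{\zeta+2y}$. So all these spaces are non-zero, and $D_t$ maps $\HH_\zeta$ to $\HH_{\zeta+2t}$.

Write $\zeta=t(a+b\iota)$ with $a,b\in\Fq$. We claim:
\begin{enumerate}
\item[(i)] if $a\ne-1$, then $D_t$ vanishes on $\HH_\zeta$;
\item[(ii)] if $a=-1$ and $b\ne0$, then its norm there is at most $q^{1-k/2}$;
\item[(iii)] if $a=-1$, $b=0$ and $k\ge3$, then its norm there is $\gamma q^{1-\lceil2k/3\rceil/2}$, with $\gamma$ of type $k$;
\item[(iv)] if $a=-1$ and $k=2$, then it maps $\HH_\zeta$ unitarily onto $\HH_{\zeta+2t}$.
\end{enumerate}
Composing $\pi$ with multiplication by a lift of $t$, we may assume $t=1$.

Modulo $\varpi^k$, the group $T(k-1)$ consists of the elements $1+s\iota$ with $s\in\varpi^{k-1}\OO$. For $u\in T(1)$ we have $u(1+s\iota)\equiv u+s\iota$, and on $\HH_\zeta$
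\[\pi(u+s\iota)=\psi([s\iota,1+\zeta])\,\pi(u)=\psi(-s(1+a))\,\pi(u).\]
Averaging over $s$ proves (i) and (iv).

Let $a=-1$. Then $\sigma(z)=\psi(-[1,z])\pi(z)$ is a $\psi$-representation of $\varpi R$ on $\HH_\zeta$, and $D_1=\pi(1)\Av_{u\in T(1)}\sigma(u-1)$. For $x\in\varpi^{k-1}\OO$ we have $\sigma(x)=\psi(xb)$. So \eqref{schr} applies with $\ell=1$, $|\mu|=q^{k-3}$ and $c\equiv-b\pmod\varpi$. Part 2 of the Fold Lemma gives (ii).

If also $b=0$ and $k\ge3$, then $\sigma$ is trivial on $\varpi^{k-1}R$. By the Stone--von Neumann theorem, it is a multiple of the model $\sigma_0$ on functions on $\varpi\OO/\varpi^{k-1}\OO$. After rescaling, the kernel of $E_{\mu,0}$ factors through this quotient. So the norm is exactly $\|E_{\mu,0}\|$, and part 3 gives (iii).

\step2 \emph{Assembling the blocks.} A non-zero block goes from $\zeta=t(-1+b\iota)$ to $\zeta'=t(1+b\iota)$, and both have norm $1-\Delta b^2$. So $D$ preserves each space $\HH^{(\nu)}=\bigoplus_{\zeta\bar\zeta=\nu}\HH_\zeta$.

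If $\nu=1$, then $b=0$, and each row and column has exactly one block. If $\nu\ne1$, then $b\ne0$. In that case each row and column has at most two blocks, since a line meets the conic $\bar T$ in at most two points. Hence $(q-\eps)\|D\|\le2q^{1-k/2}$ on the spaces with $\nu\neq1$.

For $k\ge3$ we have $2q^{1-k/2}\le q^{1-\lceil2k/3\rceil/2}$ if $3\mid k$, because $q\ge5$. For all $k$ we have $q^{1-k/2}\le q^{1-\lceil2k/3\rceil/2}$. Together with (iii), this proves the proposition for $k\ge3$. For $k=2$ we obtain $(q-\eps)\|D\|\le2$.

\step3 \emph{The lower bound for $k=2$.} Let $\theta$ generate $\bar T$. Define $b$ by $b\iota=(\theta+1)/(\theta-1)$, so that $\theta=(1+b\iota)/(-1+b\iota)$, and let $\nu=1-\Delta b^2\ne0$. By (iv), the blocks with parameter $b$ form a unitary operator $Y$ on $\HH^{(\nu)}$ that maps $\HH_\zeta$ onto $\HH_{\theta\zeta}$. The remaining blocks have parameter $-b$ and map $\HH_\zeta$ to $\HH_{\theta^{-1}\zeta}$.

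Since $-1\in T$, the operator $D$ is self-adjoint. Hence $(q-\eps)D=Y+Y^*$ on $\HH^{(\nu)}$. As $Y$ permutes $q-\eps$ subspaces cyclically, its spectrum is invariant under the roots of unity of order $q-\eps$. Thus $\|Y+Y^*\|\ge2-o(1)$. \qed

\section{The Residue Field}\label{residue}
In this section $q$ is any odd prime power, $\Delta\in\Fq^\times$, and $\psi$ is a non-trivial character of $\Fq$. Let $\bar T$ be the norm one group of $\Fq[\iota]$. It has order $q-\eps$, and we denote its quadratic character by $\chi_2$. For $\nu\in\Fq^\times$ and a character $\chi$ of $\bar T$, put
\[S_\nu(\chi)=-q^{-1/2}\sum_{1\ne t\in\bar T}\chi(t)\,\psi(\nu h(t)),\qquad h(t)=\frac{1+t}{2\iota(1-t)}\in\Fq .\]
These sums are real, since $h(t^{-1})=-h(t)$. By Weil's bound, $|S_\nu(\chi)|\le2$.

\subsection{The trace function}
We recall the computation of \cite{Gu,Ke1}. Let $\pi$ be the irreducible $\psi$-representation of $\Fq[\iota]$, and let $\rho$ be the Weil representation. For $t\ne1$ in $\bar T$ one has $\Tr\rho(t)=\eps\chi_2(t)$ \cite{Ge}. So each $\chi\ne\chi_2$ occurs once in $\rho|_{\bar T}$, and $\chi_2$ occurs $1+\eps$ times. By Schur's lemma, $\rho(t)$ is proportional to
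\[\sum_y\pi(ty)\pi(-y)=\sum_x\psi(x\bar x\,h(t))\,\pi(x).\]
Hence $\Tr(\rho(t)\pi(x))=\eps\chi_2(t)\psi(x\bar x\,h(t))$. Let $D_\nu$ be the average of $\pi(x)$ over the conic $x\bar x=\nu$. On the eigenline of $\chi\neq\chi_2$, it acts by the scalar
\begin{equation}\label{eigen}
-\eps\,\frac{\sqrt q}{q-\eps}\,S_\nu(\chi_2\bar\chi).
\end{equation}

If $\eps=1$, realize $\rho$ on $L^2(\Fq)$ with $\bar T$ acting by twisted dilations. The $\chi_2$-eigenspace is spanned by the normalized indicator functions of $\{0\}$ and of $\Fq^\times$. The operator $\pi(x)$ is a non-trivial translation times a non-trivial character. Its matrix entries on this plane therefore have moduli $0$, $(q-1)^{-1/2}$, $(q-1)^{-1/2}$ and at most $2/(q-1)$. So the norm of $D_\nu$ on the plane is at most $2\sqrt q/(q-1)$.

This proves the upper bound of Proposition \ref{good} for $k=1$, which is the theorem of \cite{Gu,GH}. The lower bound $\gamma\ge2-o(1)$ follows from \eqref{eigen} and the case $s=1$ of the next theorem.

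\subsection{The Sato--Tate conjecture}
\begin{theorem}[Sato--Tate law]\label{ST}
Let $\nu_1,\dots,\nu_s\in\Fq^\times$ be distinct, and let $m_i\ge0$ be integers with sum $m$. Then
\[\Big|\Av_\chi\prod_iS_{\nu_i}(\chi)^{m_i}-\prod_i\int_{\mathrm{SU}(2)}(\Tr g)^{m_i}\,dg\Big|\le C_m\,q^{-1/2},\]
where $C_m$ depends only on $m$.
\end{theorem}

This implies the conjecture of \cite{KR2}. Namely, let $n=1$, let $A$ be hyperbolic, let $f$ be real and smooth, and put $f^\sharp(\nu)=\sum_{Q(\xi)=\nu}\hat f(\xi)$. As $N=p\to\infty$, the numbers $\sqrt p\,(\WW_v(f)-\int f)$, with $v$ in a Hecke basis, converge in law to $\sum_{\nu\ne0}f^\sharp(\nu)\Tr g_\nu$. Here the $g_\nu$ are independent and Haar distributed in $\mathrm{SU}(2)$. For trigonometric polynomials this follows from \eqref{eigen} and Theorem \ref{ST}. Theorem \ref{main}(a) controls the tail of the Fourier series.

We use the following two results, in which $\chi$ runs over the characters of the points of a torus over $\mathbb F_{q^j}$.

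\medskip\noindent\textbf{Katz's theorem} \cite[Ch.~14]{Ka3}. If the torus is split, the sums $S_\nu(\chi)$, formed over $\mathbb F_{q^j}$, become equidistributed for the law of $\Tr g$, $g\in\mathrm{SU}(2)$, as $j\to\infty$.

\medskip\noindent\textbf{Equidistribution on average} \cite[Ch.~4]{FFK}. Let $M_0,\dots,M_s$ be geometrically simple perverse sheaves on a torus over $\Fq$, pure of weight zero, with Euler characteristics $e_i>0$. There is a closed subgroup $G\subset\prod\mathrm U(e_i)$ with the following property. The vectors $\big(\sum_t\chi(t)f^{M_i}(t)\big)_i$, where $f^{M_i}$ is the trace function, become equidistributed in Ces\`aro mean over $j$ for the law of $(\Tr g_i)_i$, $g\in G$. This is the theorem on Frobenius classes of \cite{FFK}, applied to $\bigoplus M_i$.

\begin{proof}[Proof of Theorem \ref{ST}]
\leavevmode

\step1 \emph{Fourth moments} (cf.\ \cite{KR2}). We claim that
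\begin{equation}\label{four}
\Av_\chi S_\nu(\chi)^2S_{\nu'}(\chi)^2=1+\delta_{\nu\nu'}+O(q^{-1/2}).
\end{equation}
Compute the Hilbert--Schmidt norm of $D_\nu D_{\nu'}$ in two ways. By \eqref{eigen}, the left side of \eqref{four} equals
\[q^{-2}\sum_z\Big|\sum_{x+y=z}\psi([x,y])\Big|^2+O(1/q),\qquad x\bar x=\nu,\quad y\bar y=\nu'.\]
The term $z=0$ gives $\delta_{\nu\nu'}+O(1/q)$. For $z\ne0$ the inner sum has at most two terms. Apart from $O(q)$ pairs $(x,y)$, it has exactly two, exchanged by the reflection fixing $z$, and their brackets are opposite. So the remaining terms give $q^{-2}\sum_{x,y}(1+\psi(2[x,y]))+O(1/q)$. By Weil's bound this is $1+O(q^{-1/2})$.

\step2 \emph{Frobenius eigenvalues.} Let $M(j)$ be the moment in the theorem, formed over $\mathbb F_{q^j}$. By orthogonality, $M(j)$ is $(-1)^mq^{-jm/2}$ times an additive character sum over the affine variety $\{t_1\cdots t_m=1,\ t_i\ne1\}$. The trace formula gives
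\[M(j)=\sum_\alpha n_\alpha\alpha^j,\]
with distinct $\alpha$ and integers $n_\alpha$. The number and degrees of the equations, and the degree of the phase, are bounded in terms of $m$. So Katz's bound on sums of Betti numbers \cite{Ka2} gives $\sum|n_\alpha|\le C_m$. By Deligne's theorem \cite{De}, each $|\alpha|$ is an integral power of $q^{1/2}$. Since $M(j)$ is bounded, only $|\alpha|\le1$ can occur.

It therefore suffices to show that $n_1$ is the stated integral, and that $n_\alpha=0$ for all other $\alpha$ of modulus one. For $|\alpha|=1$, the integer $n_\alpha$ is the Ces\`aro mean of $\alpha^{-j}M(j)$.

\step3 \emph{The group.} Let $\alpha$ be $1$ or a normalized Frobenius eigenvalue of modulus one. Let $M_0$ be the skyscraper sheaf at $1$ with Frobenius $\alpha^{-1}$. For $i\ge1$, let $M_i$ be the extension by zero of the Artin--Schreier sheaf $\mathcal L_{\psi(\nu_ih)}[1](1/2)$. This sheaf has Swan conductor one at $t=1$. So it is geometrically simple, pure of weight zero, and has Euler characteristic $2$. We obtain a group $G\subset\mathrm U(1)\times\mathrm U(2)^s$. Let $G_i$ be its $i$-th projection.

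Fix $i\geq 1$. The trace is real on $G_i$, so $G_i$ contains no scalars other than $\pm1$. Our torus splits for even $j$, so Katz's theorem shows that $G_i$ is infinite. By \eqref{four}, the representations $\mathrm{Ad}_i$ of $G$ on the complexified Lie algebras $\mathfrak{su}(2)$ are irreducible and pairwise non-isomorphic. Hence the Lie algebra of $G_i$ is $\mathfrak{su}(2)$, and $G_i=\mathrm{SU}(2)$.

The Lie algebra of $G$ maps to a subrepresentation of $\bigoplus\mathrm{Ad}_i$ that surjects onto each summand. It therefore maps onto $\mathfrak{su}(2)^s$. So $G$ surjects onto $\mathrm{SU}(2)^s$, and taking commutators gives $G=G_0\times\mathrm{SU}(2)^s$.

Consequently $n_\alpha$ is the stated integral multiplied by $\int_{G_0}g_0\,dg_0$. The last factor is the Ces\`aro mean of $\alpha^{-j}$, which is $1$ for $\alpha=1$ and $0$ otherwise.
\end{proof}

\appendix
\section{Proof of the Fold Lemma}
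Write $E=E_{\mu,c}$, $w(x,y)=x+y+c$ and $\Phi(x,y)=w(x,y)g(y-x)$. For a ball $J\subset F_\pp$, let $E_J$ be the operator obtained by restricting the kernel to $w\in J$. By Schur's test, $\|E_J\|$ is at most the radius of $J$.

\step1 \emph{The phase.} For $x,x',y,y'\in\OO$ there are $u,u'\in1+4\varpi^2\OO$ such that
\begin{multline}\label{box}
\Phi(x,y)-\Phi(x',y)-\Phi(x,y')+\Phi(x',y')\\=-(x-x')(y-y')\big(u\,w(x,y)+u'\,w(x',y')\big).
\end{multline}
To see this, interpolate $g$ at $s_1=y-x'$ and $s_2=y'-x$:
\[g(s)=l(s)+(s-s_1)(s-s_2)\,g[s,s_1,s_2].\]
Here $l$ is affine, and the divided difference $g[s,s_1,s_2]$ lies in $1+4\varpi^2\OO$. The product $w(x,y)\,l(y-x)$ is a function of $x$ plus a function of $y$, so it does not contribute to \eqref{box}. The factor $(s-s_1)(s-s_2)$ vanishes at the two middle terms. At the two outer terms it equals $-(x-x')(y-y')$. This proves \eqref{box}.

We combine \eqref{box} with an elementary fact. Suppose $|\varphi(x)-\varphi(x')|=L|x-x'|$ on a ball of radius $r$. Then $\varphi$ carries the normalized measure of this ball to that of a ball of radius $Lr$. Hence
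\begin{equation}\label{vanish}
\int\Psi(\varphi(x))\,dx=0\qquad\text{if }Lr>1 .
\end{equation}

\step2 \emph{Cells.} A \emph{cell} is a ball $J=w_0(1+2\varpi\OO)$ with $w_0\ne0$. Write $|J|=|w_0|$. We claim that
\begin{equation}\label{cell}
\|E_J\|\le\big(|2\mu|\,|J|\big)^{-1/2}.
\end{equation}
The kernel of $E_J^*E_J$ at $(y,y')$ is the integral of $\Psi(\varphi(x))$, where $\varphi(x)=\mu(\Phi(x,y')-\Phi(x,y))$. The domain of integration is either empty or a ball of radius $r=\min(1,|2\varpi w_0|)$. On it, \eqref{box} gives $L=|2\mu w_0||y-y'|$. So the kernel is bounded by $r$, and it vanishes unless $|y-y'|\le(|2\mu w_0|r)^{-1}$. Schur's test gives \eqref{cell}.

In part 2 of the lemma, all values of $w$ lie in the cell of $c$. So part 2 follows from \eqref{cell}.

For part 1, let $\eta$ be the largest power of $q$ with $\eta\le|\mu|^{-1/3}$. The region $|w|\le\eta$ contributes at most $\eta$. Each shell $|w|=q^i\eta$, $i\ge1$, consists of fewer than $q/|2|$ cells. Since $q\eta>|\mu|^{-1/3}$,
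\[\|E\|\le\eta+q|2|^{-3/2}|\mu|^{-1/2}\sum_{i\ge1}(q^i\eta)^{-1/2}\le5q|2|^{-3/2}|\mu|^{-1/3}.\]

\step3 \emph{Orthogonality.} Assume now the hypotheses of part 3, and put $j=\lfloor(k+1)/3\rfloor$. Partition $\OO$ into the \emph{core} $J_0=\varpi^j\OO$ and the cells with $|J|\ge q^{1-j}$. Every piece has radius at least $q^{-j}$. We claim that
\[E_J^*E_{J'}=0=E_JE_{J'}^*\qquad\text{whenever }J'\ne\pm J .\]

We may assume that $J$ is a cell, and that $|w'|\le|J|$ on $J'$. Then $|w\pm w'|=|J|$ for $w\in J$ and $w'\in J'$. The kernel of $E_J^*E_{J'}$ at $(y,y')$ is an integral of $\Psi(\varphi)$, over the empty set or over a ball of radius $r\ge q^{-j}$. In the second case $|y-y'|=|J|$, and \eqref{box} gives $L=q^k|J|^2$. Since $Lr\ge q^{k+2-3j}>1$, the kernel vanishes by \eqref{vanish}. The other product is treated in the same way, with $x$ and $y$ exchanged.

So $\|E\|$ is the maximum of $\|E_{J_0}\|$ and the norms $\|E_J+E_{-J}\|$. By \eqref{cell},
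\begin{equation}\label{max}
\|E\|\le\max\big(\|E_{J_0}\|,\ 2q^{-(k+1-j)/2}\big),\qquad\|E_{J_0}\|\le q^{-j}.
\end{equation}

\step4 \emph{The Airy block.} Write $k=3m+i$ with $0\le i\le2$. Choose $x_0,y_0\in\OO$ with $w(x_0,y_0)=0$. Compress $E$ to the block $x=x_0+\varpi^m\alpha$, $y=y_0+\varpi^m\beta$, where $\alpha,\beta\in\OO$. Put $b=-\mu\varpi^{3m}$, so that $|b|=q^i\le q^2$.

By \eqref{box}, the kernel of the block is $\Psi(b\alpha\beta(\alpha+\beta))$, up to unimodular functions of $\alpha$ alone and of $\beta$ alone. With the same proviso it is $\Psi(b(\alpha+\beta)^3/3)$. By the Fourier transform on $\OO$, the block has norm $q^{-m}\mathrm{Ai}$, where
\[\mathrm{Ai}=\max_{a\in F_\pp}\Big|\int_\OO\Psi\big(b(x^3/3+ax)\big)\,dx\Big|.\]
Thus $\|E\|\ge q^{-m}\mathrm{Ai}$. For $i=0,1$ we have $j=m$, and $E_{J_0}$ is a direct sum of such blocks.

\medskip\noindent\emph{Case $i=0$.} Here $\mathrm{Ai}=1$. Since $2q^{-m-1/2}\le q^{-m}$, \eqref{max} gives $\|E\|=q^{-m}$.

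\medskip\noindent\emph{Case $i=1$.} The integrals vanish for $a\notin\OO$. For $a\in\OO$ they are $q^{-1}$ times the Birch sums $\sum_{x\in\Fq}\theta(x^3/3+ax)$, with $\theta$ a non-trivial additive character. These sums are at most $2\sqrt q$ in modulus, by Weil's bound. For $p>7$, after division by $\sqrt q$, they become Sato--Tate distributed in $[-2,2]$ as $q\to\infty$. This is due to Livn\'e \cite{Li} for prime fields, and follows in general from Katz's monodromy computation \cite{Ka1} and \cite{De}. Hence $(2-o(1))q^{-1/2}\le\mathrm{Ai}\le2q^{-1/2}$. The other term in \eqref{max} is $2q^{-m-1}$, so $\|E\|=\gamma q^{-m-1/2}$ with $\gamma$ of type $k$.

\medskip\noindent\emph{Case $i=2$.} Now $j=m+1$, and \eqref{max} gives $\|E\|\le2q^{-m-1}$. Take $a=-x_1^2$ with $x_1$ a unit. Only the classes of $\pm x_1$ modulo $\varpi$ contribute, and the integral equals $2q^{-1}\operatorname{Re}\Psi(\frac23bx_1^3)$. Varying $x_1$ within its class multiplies $\Psi(\frac23bx_1^3)$ by an arbitrary $p$-th root of unity. Hence $\mathrm{Ai}\ge(2-o(1))/q$.

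\medskip
In each case $\|E\|=\gamma q^{-\lceil2k/3\rceil/2}$ with $\gamma$ of type $k$, as required. \qed

\end{document}
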